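# Almost-Linear Time Algorithms for Ord-Horn Constraints and Allen's Interval Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ord-Horn is the central tractable class of qualitative temporal constraints. Its satisfiability problem has been known to be polynomial since 1995, but the best known running time is quadratic. We solve it deterministically in time $m^{1+o(1)}$, where $m$ is the input size. As a consequence, every fragment of Allen's interval algebra is either NP-complete or solvable in almost-linear time. We also classify the extensions of Ord-Horn: each is solvable in almost-linear time, is polynomial but at least as hard as Büchi games, or is NP-complete. Finally, we give the first subquadratic algorithms for mi-closed constraints and for the point algebra for branching time.

## 1 Introduction

In this work we study how fast the tractable classes of qualitative temporal constraints can be solved.

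*Qualitative temporal reasoning.* The input is a set of events together with constraints on their relative order, and the question is whether some timeline satisfies all constraints. Events are either time points or intervals. The standard formalism for intervals is Allen's interval algebra [2], which is used in planning, scheduling and natural language processing.

*Tractable classes.* Satisfiability is NP-complete in general, and the boundary of tractability is known. Allen's algebra has eighteen maximal tractable fragments [15]. Only one of them, ORD-Horn, contains all basic relations [17]. It consists of the interval relations that can be written as *Ord-Horn* formulas on the endpoints. For time points, Bodirsky and Kára [5] determined all tractable languages.

*Previous results.* Let $n$ be the number of variables and $m$ the input size.

- Nebel and Bürckert [17] solved ORD-Horn networks by path consistency in $O(n^3)$ time.
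- Koubarakis [14] gave an $O(m^2)$ algorithm for Ord-Horn formulas.
- Bodirsky and Kára [6] gave an $O(nm)$ algorithm for the larger class of ll-closed constraints.
- Bodirsky and Kutz [7] gave an $O(nm)$ algorithm for branching time.

In contrast, the point algebra, whose constraints compare just two points, is solvable in linear time [18]. To our knowledge, it has been open whether Ord-Horn, or any other class in Table 1, admits a subquadratic algorithm.

*Our contributions.*

1. **Ord-Horn.** We solve Ord-Horn, and a larger class that we call *narrow*, in time $m^{1+o(1)}$. A combinatorial variant takes $O((m+n^2)\log n)$ time (Theorem 3.4).
2. **Allen's algebra.** Every fragment is NP-complete or solvable in time $m^{1+o(1)}$ (Theorem 4.2).
3. **Extensions of Ord-Horn.** Büchi games reduce in linear time to every tractable extension that is not narrow or the dual of a narrow language (Theorem 5.3). No $O(m^{2-\epsilon})$ algorithm is known for Büchi games; the best bound is quadratic in the number of vertices [10].
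4. **Two further classes.** We solve mi-closed constraints in time $O(m^{3/2}\alpha(m))$, where $\alpha$ is the inverse Ackermann function (Theorem 6.3). We solve the point algebra for branching time in expected time $O(m\log^4 m)$ (Theorem 7.3).

| Problem | Previous | New |
|---|---|---|
| Ord-Horn, narrow formulas | $O(nm)$ [6] | $m^{1+o(1)}$ |
| ORD-Horn interval networks | $O(n^3)$ [17], $O(nm)$ [6] | $O(n^2\log n)$, $m^{1+o(1)}$ |
| Other tractable extensions of Ord-Horn | $O(nm)$ [6] | as hard as Büchi games |
| mi-closed constraints | at least quadratic [5] | $O(m^{3/2}\alpha(m))$ |
| Branching time | $O(nm)$ [7] | $O(m\log^4 m)$ expected |

**Table 1.** Summary of results.

*Technical contributions.* The earlier algorithms alternate between deriving equalities and placing variables, and may recompute everything after each step. For narrow formulas we show that one pass of each kind suffices. The first pass is an incremental strongly connected components (SCC) problem. This reduction is short, and the almost-linear bound rests on the data structure of Chen et al. [11]. For the classification we show that every ll-closed relation that is not narrow defines one fixed ternary relation, which in turn simulates the moves of a game.

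*Related work.* Placing variables from the earliest to the latest is due to [5, 6, 16] for linear time and to [7] for branching time. The alternation of global steps and lock-step searches in Section 6 follows the end-component algorithm of Chatterjee and Henzinger [10]. Section 7 uses decremental SCCs inside a static algorithm, as Chatterjee, Dvořák, Henzinger and Svozil [9] do for Streett objectives.

## 2 Preliminaries

*Temporal languages.* A *temporal relation* is a relation that is first-order definable in $(\mathbb Q,<)$. Such relations are invariant under increasing maps. The *dual* of a relation is obtained by negating all its tuples. A *language* $\Gamma$ is a finite set of temporal relations, and $\mathrm{CSP}(\Gamma)$ asks whether a conjunction of $\Gamma$-constraints is satisfiable over $\mathbb Q$. The size $m$ is the number of variable occurrences, so $n\le m$.

A *pp-definition* uses only conjunction, equality and existential quantification. Replacing constraints by fixed pp-definitions takes linear time.

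*Clauses.* A *guard* is a conjunction $\gamma=(x_1=y_1\wedge\dots\wedge x_k=y_k)$ with $k\ge0$. We consider two kinds of clauses:

$$
\begin{aligned}
\text{strict:}\quad&\gamma\to(z_0>z_1\vee\dots\vee z_0>z_l), && l\ge0,\\
\text{weak:}\quad&\gamma\to(z_0>z_1\vee\dots\vee z_0>z_l\vee z_0=z_1=\dots=z_l), && l\ge1.
\end{aligned}
$$

We call $z_0$ the *head* and $l$ the *width*. A strict clause of width $0$ is $\gamma\to\text{false}$, and we give it an arbitrary head. A weak clause of width $1$ is $\gamma\to z_0\ge z_1$.

A conjunction of clauses is an *ll-Horn formula*. It is *narrow* if all its weak clauses have width $1$. A relation is narrow if a narrow formula defines it.

An *Ord-Horn* formula is a conjunction of implications $\gamma\to x\circ y$ with $\circ\in\{=,\ne,\le,<\}$. Each implication translates into at most two clauses of width at most $1$, so Ord-Horn formulas are narrow. The OR-precedence constraint $x>y\vee x>z$ is narrow but not Ord-Horn [6].

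We use the following results.

**Theorem 2.1** (Dynamic graph algorithms).

1. [11] The SCCs of a digraph under $m$ edge insertions can be maintained explicitly and deterministically in total time $m\cdot e^{O(\log^{167/168}m\,\log\log m)}=m^{1+o(1)}$.
2. [3] For simple digraphs, the same is possible in total time $O(n^2\log n)$.
3. [4, 9] The SCCs of a digraph under edge deletions can be maintained in expected total time $O(m\log^4n)$, provided the deletions do not depend on the random choices of the data structure. An identifier of the SCC of a vertex is available in constant time.
4. [13] Connectivity queries and edge deletions in an undirected graph can be processed deterministically in amortized time $O(\log^2n)$.

**Theorem 2.2** (Temporal languages).

1. [5] $\mathrm{CSP}(\Gamma)$ is in P if $\Gamma$ is preserved by a constant operation, by one of the binary operations ll, min, mi, mx, or by one of their duals. Otherwise it is NP-complete.
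2. [6] A relation is preserved by ll if and only if it has an ll-Horn definition.
3. [8] Every relation preserved by mi has a pp-definition from $x\neq y$, $\ x>z\vee x\ge w$, and $x\ne y\vee x\ge w$.

Beyond this, we need just one fact about the operations. If $f\in\{\min,\mathrm{mi},\mathrm{mx}\}$ and $a\neq b$, then $f(a,b)$ is a strictly increasing function of $\min(a,b)$ on the region $a<b$, and also on the region $a>b$.

## 3 Almost-Linear Time Algorithm for Narrow Formulas

*Key idea.* We first derive equalities from the weak clauses alone. We then try to give distinct values to variables that were not shown to be equal. Since this falsifies every guard that has not yet fired, the second phase never has to return to the first.

*Algorithm description.* We maintain a digraph $G$ on the variables, where an edge $(u,v)$ stands for $u\ge v$. We call the SCCs of $G$ *classes*. A clause is *active* if, for each equality of its guard, both variables lie in the same class.

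In the second phase, an unplaced class $X$ is *ready* if the following two conditions hold.

- **(R1)** Every edge from $X$ to another class ends in a placed class.
- **(R2)** Every active strict clause with head in $X$ has some $z_i$, $i\ge1$, in a placed class.

```
Algorithm 1: Satisfiability of a narrow formula
1  G <- the edgeless graph on the variables
2  while some active weak clause  γ -> z0 >= z1  is unprocessed:
3      insert (z0, z1) into G; update the classes and the active clauses
4  t <- 1
5  while some class X is ready:
6      place X: give all its variables the value t;  t <- t + 1
7  if all classes are placed, return the assignment, else reject
```

*Correctness.*

**Lemma 3.1.** Every solution $\sigma$ satisfies $\sigma(u)\ge\sigma(v)$ for all edges $(u,v)$ of $G$. In particular, $\sigma$ is constant on every class.

*Proof.* We use induction on the insertions. Before an insertion, $\sigma$ is constant on all classes, so it satisfies the guard of every active clause. Hence it satisfies the conclusion $z_0\ge z_1$ of the clause being processed. ∎

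**Lemma 3.2.** If Algorithm 1 returns an assignment, it is a solution. If it rejects, there is no solution.

*Proof.* A returned assignment gives distinct values to distinct classes, so the guard of every inactive clause is false. The edge of every active weak clause is in $G$, and (R1) ensures that this clause holds. Active strict clauses hold by (R2).

Now suppose that a solution $\sigma$ exists and some class is unplaced. We show that some class is ready. Let $M$ be the set of unplaced classes of least $\sigma$-value. The edges between distinct classes form an acyclic graph, so some $X\in M$ has no edge to another class of $M$.

By Lemma 3.1, an edge from $X$ to another unplaced class would end in $M$. Thus (R1) holds. For an active strict clause with head in $X$, the solution $\sigma$ satisfies the guard, so $\sigma(z_i)<\sigma(z_0)$ for some $i$. By the choice of $M$, the class of $z_i$ is placed. Thus (R2) holds. ∎

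*Running time.*

**Lemma 3.3.** Apart from maintaining the SCCs of $G$ under at most $m$ insertions, Algorithm 1 takes $O(m\log n)$ time.

*Proof.* Each clause counts its guard equalities whose variables lie in different classes. Each such equality is stored at both of its variables. When two classes merge, we scan the equalities stored in the class with fewer variables and update the counts. A variable is in the smaller class at most $\log_2n$ times, so this costs $O(m\log n)$ in total.

In the second phase, each class counts the edges and clauses that still violate (R1) or (R2). When a class is placed, we scan the occurrences of its variables and update these counts. This costs $O(m)$ in total. ∎

Combining the lemmas with Theorem 2.1(1,2), and skipping loops and repeated edges, gives the following result.

**Theorem 3.4.** Satisfiability of narrow formulas, and in particular of Ord-Horn formulas, can be decided deterministically in time $m^{1+o(1)}$, and also in time $O((m+n^2)\log n)$. A solution is returned if one exists.

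**Remark 3.5.** In the returned solution, two variables are equal only if they are equal in every solution. If no weak clause has a guard, one static SCC computation suffices and the time is $O(m)$. This includes the *point algebra*, whose constraints are subsets of $\{<,=,>\}$ [18].

## 4 Allen's Interval Algebra

Two intervals $I=[I^-,I^+]$ and $J=[J^-,J^+]$ of positive length are in exactly one of thirteen basic relations. These are equality $\equiv$, the six relations below, and their converses.

| Relation | Definition | Relation | Definition |
|---|---|---|---|
| $\mathsf p$ | $I^+<J^-$ | $\mathsf d$ | $J^-<I^-<I^+<J^+$ |
| $\mathsf m$ | $I^+=J^-$ | $\mathsf s$ | $I^-=J^-,\ I^+<J^+$ |
| $\mathsf o$ | $I^-<J^-<I^+<J^+$ | $\mathsf f$ | $I^+=J^+,\ I^->J^-$ |

A *network* consists of constraints $I\,r\,J$, where $r$ is the set of allowed basic relations. A *fragment* restricts the sets $r$ that may occur.

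*The eighteen fragments.* Krokhin, Jeavons and Jonsson [15] proved that a fragment is NP-complete unless it is contained in one of eighteen fragments. We recall their description.

Let $L=\{\mathsf p,\mathsf m,\mathsf o,\mathsf d^{-1},\mathsf f^{-1}\}$ be the set of relations with $I^-<J^-$. We write $U\Rightarrow b$ for the following condition on $r$: if $r$ meets $U$ then $b\in r$, and if $r$ meets $U^{-1}$ then $b^{-1}\in r$. Up to reversing the direction of time, the eighteen fragments are ORD-Horn and those in Table 2.

| Fragment | Condition on $r$ | Key |
|---|---|---|
| $\mathcal S_p,\mathcal S_o,\mathcal S_d$ | $L\Rightarrow b$, for $b=\mathsf p,\mathsf o,\mathsf d^{-1}$ respectively | |
| $\mathcal A_1$ | $L\Rightarrow\mathsf s^{-1}$ | $(-I^-,I^+)$ |
| $\mathcal A_2$ | $L\Rightarrow\mathsf s$ | $(I^-,I^+)$ |
| $\mathcal A_3$ | $\{\mathsf p,\mathsf m,\mathsf o,\mathsf d,\mathsf f\}\Rightarrow\mathsf s$ | $(I^+,-I^-)$ |
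| $\mathcal A_4$ | $\{\mathsf p,\mathsf m,\mathsf o,\mathsf d,\mathsf f^{-1}\}\Rightarrow\mathsf s$ | $(I^+,I^-)$ |
| $\mathcal E^*$ | $\{\mathsf p,\mathsf m,\mathsf o,\mathsf d\}\Rightarrow\mathsf s$, and $\{\mathsf f\}\Rightarrow{\equiv}$ | $I^+$ |
| $\mathcal A_\equiv$ | $r$ is empty or contains $\equiv$ | $0$ |

**Table 2.** The other maximal tractable fragments. The keys are used in the next proof.

The next lemma is essentially due to Drakengren and Jonsson [12]. We include a proof to have the linear bound in all cases.

**Lemma 4.1.** Each fragment in Table 2 is solvable in linear time.

*Proof.* Consider first a fragment with a key, and compare keys lexicographically. Take a solution and a constraint $I\,r\,J$. By the condition on $r$, the set $r$ contains $\mathsf s$, $\equiv$ or $\mathsf s^{-1}$ according as the key of $I$ is smaller than, equal to, or larger than the key of $J$.

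Replacing each interval by $[0,\rho]$, where $\rho\ge1$ is the rank of its key, therefore gives another solution. So it suffices to look for solutions in which all intervals start at $0$. This is a point algebra problem on the right endpoints, and Remark 3.5 applies.

Now consider the condition $L\Rightarrow b$. We solve two point algebra problems.

1. Project every constraint to the left endpoints. Let $i(I)\in\{1,\dots,n\}$ be the solution from Remark 3.5.
2. If $i(I)=i(J)$, then $I^-=J^-$ in every solution. So a constraint $I\,r\,J$ reduces to $r\cap\{\mathsf s,\equiv,\mathsf s^{-1}\}$, which compares the right endpoints. Let $j(I)\in\{1,\dots,n\}$ solve all these constraints.

If either problem is unsatisfiable, so is the network. Otherwise let $\delta(I)=j(I)/(n+1)$ and $I^-=i(I)$, and put

$$
I^+=\begin{cases}i(I)+\delta(I)&\text{if }b=\mathsf p,\\ n+i(I)+\delta(I)&\text{if }b=\mathsf o,\\ 3n-i(I)+\delta(I)&\text{if }b=\mathsf d^{-1}.\end{cases}
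$$

Constraints with $i(I)=i(J)$ hold by step 2. If $i(I)<i(J)$, then $I\,b\,J$ holds. Moreover, $r$ meets $L$ by step 1, so $b\in r$. The case $i(I)>i(J)$ is symmetric. ∎

By definition, an ORD-Horn network translates into an Ord-Horn formula of linear size on the $2n$ endpoints, including the constraints $I^-<I^+$. Theorem 3.4 and Lemma 4.1 now give the dichotomy.

**Theorem 4.2.** For every fragment of Allen's interval algebra, satisfiability is either NP-complete or decidable deterministically in time $m^{1+o(1)}$. ORD-Horn networks with at most one constraint per pair can also be solved in time $O(n^2\log n)$.

The *minimal labeling problem* asks, for each pair of intervals, which basic relations occur in some solution. All basic relations are in ORD-Horn, so $O(n^2)$ satisfiability tests answer it. With path consistency this takes $O(n^5)$ time.

**Corollary 4.3.** The minimal labeling problem for ORD-Horn can be solved in time $O(n^4\log n)$.

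## 5 The Extensions of Ord-Horn

In this section we consider languages that contain the three Ord-Horn relations $\le$, $\neq$ and

$$\mathrm{Imp}(x,y,u,v):\quad x=y\to u=v.$$

*Key idea.* The simplest weak clause that is not narrow is

$$W(v,u_1,u_2):\quad v>u_1\ \vee\ v>u_2\ \vee\ v=u_1=u_2.$$

We show that every ll-Horn relation that is not narrow defines $W$. We then use $W$ to encode the ranks in a Büchi game.

**Lemma 5.1.** Let $R$ be a relation that has an ll-Horn definition but is not narrow. Then $W$ has a pp-definition from $R$ and $\le$.

*Proof.* Let $\Psi$ be the conjunction of all strict clauses and all weak clauses of width $1$, on the variables of $R$, that $R$ implies. Since $\Psi$ does not define $R$, some weak clause is implied by $R$ but not by $\Psi$. Choose such a clause $C$ of least width $l$, so that $l\ge2$. Let $\gamma$ be its guard and $z_0,\dots,z_l$ the variables of its conclusion.

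Let $R'$ be the set of tuples of $R$ that satisfy $\gamma$. If $t,t'\in R'$, then $t+\varepsilon t'\in R'$ for all small $\varepsilon>0$. Indeed, this operation keeps the strict inequalities of $t$ and breaks its ties according to $t'$, so it preserves every strict or weak clause.

**Claim 1.** Some tuple of $R'$ has $z_0=z_1=\dots=z_l$.

Otherwise $R$ implies the strict version of $C$. That clause belongs to $\Psi$ and implies $C$, a contradiction.

**Claim 2.** Let $\emptyset\ne T\subsetneq\{1,\dots,l\}$. Some tuple of $R'$ has $z_0\le z_j$ for all $j\in T$, with at least one inequality strict.

Suppose not. Then $R$ implies the weak clause $C_1$ with guard $\gamma$, head $z_0$ and variables $z_j$ for $j\in T$. Let $C_2$ be the weak clause with guard $\gamma\wedge\bigwedge_{j\in T}z_0=z_j$, head $z_0$ and variables $z_j$ for $j\in\{1,\dots,l\}\setminus T$. Then $C$ implies $C_2$, so $R$ implies $C_2$.

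Both clauses have width less than $l$, so $\Psi$ implies both. But together they imply $C$. To see this, assume $\gamma$. By $C_1$, either some $z_j$ with $j\in T$ is below $z_0$, or all of them equal $z_0$. In the second case $C_2$ gives the conclusion of $C$. This contradicts the choice of $C$.

**Claim 3.** Let $\emptyset\ne T\subsetneq\{1,\dots,l\}$. Some tuple of $R'$ has $z_0<z_j$ for all $j\in T$.

We use induction on $|T|$. Take a tuple $t$ from Claim 2, and let $T'\subsetneq T$ be the set of $j\in T$ with $z_j=z_0$ in $t$. If $T'$ is empty, we are done. Otherwise take a tuple $t'$ for $T'$ by induction, and use $t+\varepsilon t'$.

We now show that $W(v,u_1,u_2)$ is equivalent to the following formula, where all variables of $R$ are existentially quantified:

$$R\ \wedge\ \gamma\ \wedge\ z_0\le v\ \wedge\ u_1\le z_1\ \wedge\ \bigwedge_{j=2}^lu_2\le z_j.\tag{1}$$

Assume (1). Then the conclusion of $C$ holds. If $z_0>z_j$ for some $j$, then $v>u_1$ or $v>u_2$. If all $z_j$ equal $z_0$, then $v\ge u_1$ and $v\ge u_2$. In both cases $W$ holds.

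Conversely, assume $W$. There are three cases.

- If $v=u_1=u_2$, shift the tuple of Claim 1 so that $z_0=v$.
- If $v>u_1$, take the tuple of Claim 3 for $T=\{2,\dots,l\}$. Apply an increasing map that sends all values up to that of $z_0$ into $(u_1,v)$, and all larger values above $\max(v,u_2)$.
- If $v>u_2$, do the same with $T=\{1\}$ and with $u_1,u_2$ exchanged.

In each case the resulting tuple satisfies (1). ∎

*Büchi games.* A Büchi game consists of a digraph without sinks, a partition of its vertices into $V_1$ and $V_2$, a set $B$ of vertices and a start vertex $s$. The owner of the current vertex moves a token along an edge. The question is whether player 1 can force infinitely many visits to $B$.

**Lemma 5.2.** Büchi games reduce in linear time to $\mathrm{CSP}(\{\le,\ne,\mathrm{Imp},W\})$.

*Proof.* By inserting linearly many vertices, we may assume that every vertex of $B$ has one successor. We may also assume that every other vertex has two successors, which may coincide.

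We use one variable per vertex, a variable $t$, and a variable $w_v$ for each $v\in V_1\setminus B$. The constraints are:

1. $s\ne t$, and $v\le t$ for every vertex $v$.
2. $\mathrm{Imp}(u,t,b,t)$ for every $b\in B$ with successor $u$.
3. $W(v,u,t)$ for every $v\in V_2\setminus B$ and each successor $u$.
4. $W(v,w_v,t)$ and $W(w_v,u_1,u_2)$ for every $v\in V_1\setminus B$ with successors $u_1,u_2$.

Let $\sigma$ be a solution, and let $A$ be the set of vertices with value below $\sigma(t)$. Then $s\in A$. By (2), the successor of a vertex of $A\cap B$ lies in $A$. By (3), all successors of a vertex of $(A\cap V_2)\setminus B$ have smaller value. By (4), every vertex of $(A\cap V_1)\setminus B$ has a successor of smaller value, and player 1 moves there. The play then stays in $A$, and the value drops with every move from outside $B$. Hence $B$ is visited infinitely often.

Conversely, suppose player 1 wins from $s$. Give each winning vertex $v$ the least number $\rho(v)$ of moves within which player 1 can force a visit to $B$ while staying among the winning vertices. Give $t$ and all losing vertices a common larger value $N$. Put $w_v=\rho(v)-1/2$ if $v$ is winning, and $w_v=N$ otherwise.

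Constraints (1) hold. Constraints (2) hold because a vertex whose only successor is losing is itself losing. For winning $v$, constraints (3) and (4) hold by the definition of $\rho$. For losing $v$ they hold because $W(N,a,b)$ is true whenever $a,b\le N$. ∎

**Theorem 5.3.** Let $\Gamma$ be a language that contains $\le$, $\ne$ and $\mathrm{Imp}$.

1. If all relations of $\Gamma$ are narrow, or all their duals are narrow, then $\mathrm{CSP}(\Gamma)$ is solvable in time $m^{1+o(1)}$.
2. Otherwise, if $\Gamma$ is preserved by ll or its dual, then $\mathrm{CSP}(\Gamma)$ is in P, and Büchi games reduce to it in linear time.
3. Otherwise, $\mathrm{CSP}(\Gamma)$ is NP-complete.

*Proof.* Dualizing $\Gamma$ does not change $\mathrm{CSP}(\Gamma)$, and it preserves the three given relations up to the order of their arguments. So (1) follows from Theorem 3.4.

In (2) we may assume that ll preserves $\Gamma$. By Theorem 2.2(2), all relations have ll-Horn definitions, and one of them is not narrow. Lemmas 5.1 and 5.2 give the reduction, and Theorem 2.2(1) gives membership in P.

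For (3), a constant operation does not preserve $\neq$. Let $f\in\{\min,\mathrm{mi},\mathrm{mx}\}$. The tuples $(1,1,2,2)$ and $(3,4,0,-1)$ lie in $\mathrm{Imp}$. Their image under $f$ does not, because $f(1,3)=f(1,4)$ and $f(2,0)\ne f(2,-1)$. Since $\mathrm{Imp}$ is its own dual, the dual operations fail as well. Theorem 2.2(1) now gives NP-completeness. ∎

## 6 Subquadratic Algorithm for mi-Closed Constraints

By Theorem 2.2(3), it suffices to handle three kinds of constraints. With each we associate a *rule*.

| Constraint | Rule |
|---|---|
| $x\ne y$ | $\{x,y\}\to\bot$ |
| $x>z\vee x\ge w$ | $\{x\}\to w$ |
| $x\ne y\vee x\ge w$ | $\{x,y\}\to w$ |

We again place sets of variables at increasing values. A constraint and its rule are *alive* while all variables of the constraint are unplaced. A nonempty set $S$ of unplaced variables is *free* if every alive rule with its premises in $S$ has its conclusion in $S$. In particular, no such rule concludes $\bot$.

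**Lemma 6.1** (cf. [5]). If all variables are placed by repeatedly placing free sets, the result is a solution. If the instance is satisfiable, a free set exists as long as some variable is unplaced.

*Proof.* Consider a constraint that dies when $S$ is placed. If $x\notin S$, another of its variables gets a smaller value than $x$, which satisfies each of the three forms. If $x\in S$, then either the premise $y$ is outside $S$, so that $x\neq y$, or $w\in S$, so that $x=w$. In both cases the constraint holds.

For the second statement, the unplaced variables of least value in a solution form a free set. ∎

The *closure* of a variable $v$ is the least set that contains $v$ and is closed under the alive rules. The rules form a directed hypergraph. Its *terminal components* are the inclusion-minimal closures, and they are pairwise disjoint. Apart from $\{\bot\}$, they are exactly the inclusion-minimal free sets. Allamigeon [1] computes all terminal components in time $O(m\,\alpha(m))$.

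*Algorithm description.* Whenever a constraint dies and its variable $x$ remains unplaced, we *mark* $x$. There are two kinds of steps.

- **Global step.** Clear all marks and compute the terminal components. Place those other than $\{\bot\}$, one after another.
- **Local step.** Compute the closures of all marked unplaced variables in lock-step. Abandon a search when it derives $\bot$. As soon as one search completes, place its closure. If no search completes, reject.

We start with a global step. While variables remain, we take a global step if more than $\sqrt m$ unplaced variables are marked, and a local step otherwise.

*Correctness.*

**Lemma 6.2.** Between steps, every free set contains a marked variable.

*Proof.* Let $S$ be free. It was not free when the last global step computed its components, since it would have contained one of the components that were then placed. So $S$ violated a rule that was alive then and has died since. The variable $x$ of this rule lies in $S$, and it was marked when the rule died. ∎

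The closure of a variable in a free set is free. So a local step rejects only if no free set exists, and Lemma 6.1 gives correctness.

*Running time.* Between two global steps more than $\sqrt m$ constraints die. Hence there are $O(\sqrt m)$ global steps, which cost $O(m^{3/2}\alpha(m))$ in total.

Let $\mathrm{vol}(S)$ be the number of occurrences of variables of $S$ in the input. A search scans the constraints at each variable it reaches, so it completes a closure $S$ in $O(\mathrm{vol}(S))$ time. For membership tests we allocate $\sqrt m$ arrays once and clean them after each use.

A local step that places $S$ therefore costs $O(\sqrt m\cdot\mathrm{vol}(S))$. The placed sets are disjoint, so these costs sum to $O(m^{3/2})$. The one rejecting step, if any, also costs $O(m^{3/2})$.

**Theorem 6.3.** If $\Gamma$ is preserved by mi or its dual, then $\mathrm{CSP}(\Gamma)$ can be solved deterministically in time $O(m^{3/2}\alpha(m))$.

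## 7 Near-Linear Time Algorithm for Branching Time

In the point algebra for branching time, also called the left-linear point algebra, variables are mapped to the nodes of a rooted forest. We write $x\le y$ if $x$ is an ancestor of $y$ or equal to it. A constraint allows a subset of the four cases $<$, $>$, $=$ and "incomparable".

It suffices to consider the *atoms* $x\le y$, $\neg(y<x)$ and $x\ne y$. The last two exclude the cases $<$, $>$ and $=$. Incomparability is excluded by $x\le z\wedge y\le z$ for a fresh variable $z$. After this translation there are $O(m)$ variables and atoms.

*Algorithm description.* We use the decomposition of Bodirsky and Kutz [7] and maintain two graphs on the unplaced variables.

- The undirected graph $H$ has an edge $\{x,y\}$ for every atom $x\le y$.
- The digraph $D$ has an edge $(x,y)$ for every atom $x\le y$ or $\neg(y<x)$ whose variables lie in the same component of $H$.

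An SCC of $D$ is *free* if no edge enters it and it does not contain both variables of an atom $x\neq y$. Every component of $H$ stores a forest node, initially none.

In each round we pick a free SCC $S$, which lies in some component $K$ of $H$. We map $S$ to a new node, which is a child of the node stored at $K$, or a root if there is none. We store the new node at $K$ and remove $S$ from both graphs. The resulting pieces of $K$ inherit the stored node, and we delete the edges of $D$ between different pieces. If variables remain but no SCC is free, we reject.

*Correctness.*

**Lemma 7.1.** The algorithm places all variables if and only if the instance is satisfiable. In that case it returns a solution.

*Proof.* By construction, $y$ is mapped to a proper ancestor of $x$ exactly when $y$ is placed in an earlier round in which $x$ and $y$ lie in the same component of $H$. If $\neg(y<x)$ is an atom, the edge $(x,y)$ of $D$ prevents this.

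For an atom $x\le y$, the two variables stay in the same component until one of them is placed. The edge $(x,y)$ prevents $y$ from being placed before $x$, so the atom holds. Atoms $x\neq y$ hold by the definition of a free SCC.

Conversely, let $\sigma$ be a solution and let $K$ be a current component of $H$. Let $\nu$ be a node of least depth in $\sigma(K)$. Edges of $H$ join comparable nodes, so by induction along paths in $H$, all of $\sigma(K)$ lies in the subtree of $\nu$.

Let $S_0$ be the set of variables of $K$ mapped to $\nu$. If $(x,y)$ is an edge of $D$ with $y\in S_0$, then $x\in K$, and either kind of atom forces $\sigma(x)=\nu$. So no edge enters $S_0$. No atom $x\ne y$ has both variables in $S_0$. Hence $S_0$ contains a free SCC. ∎

*Running time.* Both graphs only lose edges. We maintain them with Theorem 2.1(3,4), deleting one edge at a time. The *weight* of a variable is one plus the number of atoms containing it.

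**Lemma 7.2.** Suppose deleting an edge $(u,v)$ splits a component of $H$ or an SCC of $D$ into pieces. We can list the variables of all pieces but one in time proportional to the total weight of all pieces other than a heaviest one.

*Proof.* For $H$, search from $u$ and from $v$ in lock-step until one search finishes.

For $D$, start searches at $u$ and $v$. Each search ignores edge directions and is confined to its own piece, which it recognizes by the SCC identifiers. When a search sees a variable of the old SCC in a piece that has no search yet, start one there. Run all searches in lock-step until at most one is unfinished.

We claim that every piece has been found. The pieces form an acyclic graph, in which every piece $Q$ lies on a path from the piece of $v$ to the piece of $u$. If $Q$ is not the unfinished piece, then the unfinished piece occurs on at most one side of $Q$ on this path. Finished searches discover $Q$ from the other side.

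In both cases, whenever the search in a heaviest piece takes a step, so does another search. This gives the time bound. ∎

Every piece other than a heaviest one has at most half the weight of the set that was split. So all applications of Lemma 7.2 cost $O(m\log m)$ in total.

For each SCC we count its entering edges plus the atoms $x\ne y$ inside it, and we keep a list of the SCCs with count zero. After a split, every atom whose contribution changes has a variable in a listed piece. The same holds for every edge of $D$ that must be deleted after a split in $H$. Scanning the listed pieces therefore suffices for all updates.

Finally, we use SCC identifiers only to test whether two variables lie in the same SCC. The sequence of deletions thus depends only on the input, as Theorem 2.1(3) requires.

**Theorem 7.3.** Satisfiability in the point algebra for branching time can be decided, and a solution constructed, in expected time $O(m\log^4m)$.

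## 8 Conclusion

We have determined the complexity of Ord-Horn constraints, and of every tractable fragment of Allen's algebra, up to subpolynomial factors. The hardness in Theorem 5.3(2) is a reduction and not an unconditional lower bound. It shows that an $O(m^{2-\epsilon})$ algorithm for any of these languages would give one for Büchi games.

Three questions remain open:

- Can Theorem 5.3 be extended to all temporal languages?
- Can mi-closed constraints be solved in almost-linear time?
- Is there a linear-time algorithm for Ord-Horn?

## References

[1] X. Allamigeon. On the complexity of strongly connected components in directed hypergraphs. *Algorithmica* 69, 2014.

[2] J. F. Allen. Maintaining knowledge about temporal intervals. *Commun. ACM* 26, 1983.

[3] M. A. Bender, J. T. Fineman, S. Gilbert, R. E. Tarjan. A new approach to incremental cycle detection and related problems. *ACM Trans. Algorithms* 12, 2016.

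[4] A. Bernstein, M. Probst, C. Wulff-Nilsen. Decremental strongly-connected components and single-source reachability in near-linear time. *STOC*, 2019.

[5] M. Bodirsky, J. Kára. The complexity of temporal constraint satisfaction problems. *J. ACM* 57, 2010.

[6] M. Bodirsky, J. Kára. A fast algorithm and Datalog inexpressibility for temporal reasoning. *ACM Trans. Comput. Logic* 11, 2010.

[7] M. Bodirsky, M. Kutz. Determining the consistency of partial tree descriptions. *Artif. Intell.* 171, 2007.

[8] M. Bodirsky, J. Rydval. On the descriptive complexity of temporal constraint satisfaction problems. *J. ACM* 70, 2023. Conference version with W. Pakusa, *LICS*, 2020.

[9] K. Chatterjee, W. Dvořák, M. Henzinger, A. Svozil. Near-linear time algorithms for Streett objectives in graphs and MDPs. *CONCUR*, 2019. Also in A. Svozil's doctoral thesis, arXiv:2202.02660.

[10] K. Chatterjee, M. Henzinger. Efficient and dynamic algorithms for alternating Büchi games and maximal end-component decomposition. *J. ACM* 61, 2014.

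[11] L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, s-t shortest path, and minimum-cost flow. *STOC*, 2024.

[12] T. Drakengren, P. Jonsson. Twenty-one large tractable subclasses of Allen's algebra. *Artif. Intell.* 93, 1997; and Eight maximal tractable subclasses of Allen's algebra with metric time. *J. Artif. Intell. Res.* 7, 1997.

[13] J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48, 2001.

[14] M. Koubarakis. Tractable disjunctions of linear constraints: basic results and applications to temporal reasoning. *Theor. Comput. Sci.* 266, 2001.

[15] A. Krokhin, P. Jeavons, P. Jonsson. Reasoning about temporal relations: the tractable subalgebras of Allen's interval algebra. *J. ACM* 50, 2003.

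[16] R. H. Möhring, M. Skutella, F. Stork. Scheduling with AND/OR precedence constraints. *SIAM J. Comput.* 33, 2004.

[17] B. Nebel, H.-J. Bürckert. Reasoning about temporal relations: a maximal tractable subclass of Allen's interval algebra. *J. ACM* 42, 1995.

[18] P. van Beek. Reasoning about qualitative temporal information. *Artif. Intell.* 58, 1992.
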